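# The Fréchet Distance Between Moving Curves in Near-Optimal Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The synchronous dynamic Fréchet distance compares two moving curves through a matching that deforms continuously over time. Buchin, Ophelders and Speckmann compute it in $O(P^3T\log P\log(PT))$ time for curves with $P$ segments and $T$ time steps. They leave open a tight lower bound and the case of closed curves. We compute it in $PQT\cdot\mathrm{polylog}(PQT)$ time for curves with $P$ and $Q$ segments, whether open or closed. Unless Orthogonal Vectors has a strongly subquadratic algorithm, this bound cannot be improved by a polynomial factor. The lower bound holds for every polynomial relation between $P$, $Q$ and $T$, already for curves in $\mathbb R^1$ and for any approximation factor below 2.

## 1 Introduction

Many objects that are tracked over time are curves rather than points: a shoreline, the front of a glacier, the rim of a lake. To compare two such objects one needs a correspondence between their points. It should respect the order along the curves at every moment, and it should not jump from one moment to the next. The synchronous dynamic Fréchet distance of Buchin, Ophelders and Speckmann [6] measures how close the best such correspondence keeps the two curves.

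Comparing the curves separately at each timestamp takes about $PQT$ operations, but ignores continuity. The known algorithm that enforces continuity is slower by a factor linear in the size of the curves. We show that continuity costs only logarithmic factors.

**Definitions and Notation.** The moving curves $A:[0,P]\times[0,T]\to\mathbb R^n$ and $B:[0,Q]\times[0,T]\to\mathbb R^n$ are bilinear on each unit square. For the algorithms we assume by symmetry that $Q\le P$, and also that $P\ge2$. Let
$$f(x,y,t)=\|A(x,t)-B(y,t)\|.$$
A *matching* is a continuous family of increasing homeomorphisms $\pi_t:[0,P]\to[0,Q]$. Its *width* is $\max_{x,t}f(x,\pi_t(x),t)$, and the *synchronous dynamic Fréchet distance* $D$ is the infimum of all widths. Continuous families of weakly monotone paths from $(0,0)$ to $(P,Q)$ give the same infimum, since averaging with the diagonal with a small weight makes them strictly monotone.

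A *cell* is a unit square of the grid in the $xy$-plane, and a *slab* is a time interval $[m,m+1]$ with $m$ an integer. As observed in [6], $f$ is convex on each cell for fixed $t$, and convex on each slab for fixed $(x,y)$.

We fix the dimension and a semialgebraic norm, such as $L^1$, $L^2$ or $L^\infty$. As usual, algebraic computations of constant size take constant time. The upper or lower envelope of $k$ univariate semialgebraic functions of bounded complexity has $O(k\beta(k))$ pieces. Here $\beta(k)=2^{\alpha(k)^{O(1)}}=o(\log\log k)$ is nondecreasing, and $\alpha$ is the inverse Ackermann function [14].

**Related Work.** For static curves, Alt and Godau [1] decide whether the Fréchet distance is at most $\varepsilon$ in $O(PQ)$ time. Chan and Hair [8] save almost two logarithmic factors. Bringmann [5] gave a conditional near-quadratic lower bound, and Blank [2] strengthened it for curves of unequal sizes. In $\mathbb R^1$, however, the static problem becomes easier when the sizes are unequal [3].

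For moving curves, Buchin, Ophelders and Speckmann [6] characterize the distance by reachability in a directed graph of obstacles, and search a subgraph with $O(P^3T)$ edges. To our knowledge their bound has not been improved, and no algorithm was known for closed curves. Our algorithms rest on their duality.

One of our subroutines finds all maximal windows of a sequence that have a hereditary property. Such problems were studied by Bokal, Cabello and Eppstein [4] and by Chan and Pratt [9]. Our solution refines a staircase level by level, as in the sorted-matrix search of Frederickson and Johnson [11].

### 1.1 Results

We obtain the following running times. Our decision algorithms are deterministic. The exact bounds in the last two rows are expected times, and they hold deterministically with a further factor $\log^2P$.

| | Deciding $D\le\varepsilon$ | Computing $D$ |
|---|---|---|
| Open curves, $Q=P$ [6] | $O(P^3T\log P)$ | $O(P^3T\log P\log(PT))$ |
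| Open curves (Section 2) | $O(PQT\,\beta(P)\log P)$ | $O(PQT\,\beta(P)\log P\log(PT))$ |
| Closed curves (Section 3) | $O(PQT(\beta(P)+\log T)\log P)$ | $O(PQT(\beta(P)+\log T)\log P\log(PT))$ |

In Section 4 we reduce the static discrete Fréchet distance under $L^\infty$, for curves with about $P$ and $QT$ vertices, to moving curves in $\mathbb R^1$. The same reduction shows that an $O((PQT)^{1-\delta})$-time algorithm would solve Orthogonal Vectors in strongly subquadratic time, and CNF-SAT exponentially faster than exhaustive search. We do not assume the Strong Exponential Time Hypothesis, whose refutation was recently announced. The corresponding hypothesis for clauses of unbounded width remains open [13].

## 2 Synchronous Dynamic Matchings

Fix $\varepsilon\ge0$. A point is *free* if $f\le\varepsilon$ there, and *blocked* otherwise. We first express the existence of a matching by implications between grid vertices. This is a form of the duality in [6]. We prove it in the form that our algorithms need, including the one for closed curves.

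### 2.1 Freespace Partitions in 2D

Fix a time $t$. Write $(x,y)\preceq(x',y')$ if $x\le x'$ and $y\ge y'$. If an increasing path passes above $u$ and $u\preceq v$, then it passes above $v$. A *staircase* is a set of grid vertices that contains $v$ whenever it contains some $u\preceq v$. Equivalently, it has the form $\{(i,j):j<H_i\}$ with nondecreasing *heights* $H_i$.

Call $(0,0)$ and $(P,Q)$ the *terminals*. Among the other vertices, let $V_d$ consist of those on the bottom or right side, and $V_u$ of those on the top or left side.

An ordered pair of vertices $(u,v)$ is a *conflict* at time $t$ in the following two cases.

- *Row conflict:* $u=(i,j)$ and $v=(k,j+1)$ with $i\le k$, and for some $y\in(j,j+1)$ the segments from $u$ to $(i,y)$ and from $(k,y)$ to $v$ are blocked.
- *Column conflict:* $u=(i+1,j)$ and $v=(i,k)$ with $k\le j$, and for some $x\in(i,i+1)$ the segments from $u$ to $(x,j)$ and from $(x,k)$ to $v$ are blocked.

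In both cases, an increasing path that avoids the two segments and passes above $u$ also passes above $v$.

**Lemma 1.** *Suppose that the terminals are free. Let $L$ be a set of blocked vertices that contains every blocked vertex of $V_d$ and no vertex of $V_u$. Suppose that $v\in L$ whenever $v$ is blocked and some $u\in L$ satisfies $u\preceq v$ or forms a conflict $(u,v)$. Then for every $\varepsilon'>\varepsilon$ there is an increasing homeomorphism with $f<\varepsilon'$ on its graph that passes above $L$ and below all other blocked vertices.*

*Proof.* Let $\bar L$ be the smallest staircase containing $L\cup V_d$. It avoids $V_u$ and the terminals, and its blocked vertices are exactly those of $L$. Draw a strictly increasing polyline between the terminals that meets no other vertex and has exactly $\bar L$ below it.

Consider the vertical grid edges that this polyline crosses in one row, say in columns $l,\dots,r$. Their lower endpoints are in $\bar L$ and their upper endpoints are not. Each such edge has a nonempty free interval $[y_i^-,y_i^+]$, since otherwise its endpoints form a conflict leading out of $L$. For the same reason, $y_i^-\le y_k^+$ whenever $l\le i\le k\le r$. Move the crossing in column $i$ to the height $\max_{l\le i'\le i}y^-_{i'}$. These heights are free and nondecreasing. Treat the horizontal edges crossed in each column symmetrically.

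Joining consecutive crossings by segments gives a weakly monotone path, which is free by convexity in each cell. Now move every crossing a small fixed fraction of the way back to its original position. The path becomes strictly increasing, has exactly $\bar L$ below it, and satisfies $f<\varepsilon'$. ∎

### 2.2 Freespace Partitions in 3D

A *node* is a pair $(v,s)$ of a vertex and an integer time. The nodes with the same time form a *layer*. In a slab with endpoint $s$, the *lifetime* of $(v,s)$ is the set of times $t$ such that $v$ is blocked at all times between $s$ and $t$, inclusive. It is a relatively open interval, possibly empty. By convexity in $t$, every time in a slab at which $v$ is blocked belongs to the lifetime of at least one of its two nodes.

A set $S$ of nodes is *closed* if $(u,s)\in S$ implies $(v,s')\in S$ in each of the following cases.

- **(R1)** $u\preceq v$ and $s=s'$.
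- **(R2)** $u\preceq v$, $|s-s'|=1$, and the two lifetimes in the slab between $s$ and $s'$ intersect.
- **(R3)** In some slab, $(u,v)$ is a conflict at a time that belongs to both lifetimes.

A *solution* is a closed set that contains all nodes of $V_d$ and no node of $V_u$.

**Theorem 2.** *We have $D\le\varepsilon$ if and only if the terminals are free at all times and a solution exists.*

*Proof.* Suppose $D\le\varepsilon$. Every matching passes through the terminals, so they are free. For each instance of (R2) or (R3), fix a time $t$ that witnesses it. Take the segments in the time direction from $(u,s)$ to $(u,t)$ and from $(v,s')$ to $(v,t)$, and for (R3) also the two segments of the conflict. These finitely many segments are compact and blocked, so some matching $\pi$ avoids them all. The sign of $\pi_t(x)-y$ is constant on each segment. Hence $S=\{((i,j),s):j<\pi_s(i)\}$ is a solution.

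Conversely, let $S$ be a solution and let $\varepsilon'>\varepsilon$. Let $L_t$ be the set of vertices that have a node in $S$ whose lifetime contains $t$. By (R2) with $u=v$, it does not matter which such node we consult. In particular, if $v$ is blocked at time $t$, its membership in $L_{t'}$ is constant for $t'$ near $t$. By (R1)–(R3), the set $L_t$ satisfies the hypotheses of Lemma 1.

Call an increasing homeomorphism *good at $t$* if $f(\cdot,\cdot,t)<\varepsilon'$ on its graph, and each vertex $v$ with $f(v,t)\ge\varepsilon'$ lies below it exactly when $v\in L_t$. Lemma 1 provides a good homeomorphism at every time. By continuity of $f$, it remains good at nearby times.

We claim that the homeomorphisms that are good at $t$ form a convex set. Take a point $z$ with $f(z,t)\ge\varepsilon'$. By convexity, there is a closed halfplane containing $z$ such that $f\ge\varepsilon'$ on its intersection with the cell of $z$. This halfplane contains a corner of the cell, so $f\ge\varepsilon'$ on the segment from $z$ to that corner. All good homeomorphisms avoid this segment and have the corner on the same side. They therefore have $z$ on the same side, and so does any convex combination of them. This proves the claim.

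Cover $[0,T]$ by finitely many relatively open intervals, with a homeomorphism $\pi^k$ that is good throughout the $k$-th interval. If $(\varphi_k)$ is a subordinate partition of unity, then $\pi_t=\sum_k\varphi_k(t)\pi^k$ is a matching of width at most $\varepsilon'$. Hence $D\le\varepsilon$. ∎

### 2.3 A Faster Decision Algorithm

There are $O(PQT)$ nodes, but far more implications. We discard most instances of (R3) in advance, and we apply (R2) through a data structure.

Fix a slab, a row $j$, and endpoints $s,s'$ of the slab, possibly equal. For $t$ in the lifetime of $((i,j),s)$, let $j+g_i(t)$ be the height at which the blocked part of the grid edge above $(i,j)$ ends. For $t$ in the lifetime of $((k,j+1),s')$, let $j+h_k(t)$ be the height at which the blocked part of the grid edge below $(k,j+1)$ ends. Here we mean the blocked part attached to the vertex, so $g_i=1$ or $h_k=0$ if the whole edge is blocked. Outside the lifetimes, set $g_i=0$ and $h_k=1$.

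These functions are semialgebraic of bounded complexity. Rule (R3) leads from the first node to the second exactly when
$$i\le k\quad\text{and}\quad g_i(t)>h_k(t)\text{ for some }t.$$
The set of such $t$ is relatively open, so isolated times can be ignored.

We call these functions a *family*, and such a pair $(i,k)$ a conflict of the family. Columns give families in the same way, with the rows indexed from top to bottom. There are $4QT$ families of size $P+1$ and $4PT$ families of size $Q+1$.

A conflict $(i,k)$ is *minimal* if no other conflict $(i',k')$ satisfies $i\le i'\le k'\le k$. If there is such a conflict, then the implication for $(i,k)$ follows from the one for $(i',k')$ and two uses of (R1). So only minimal conflicts are needed.

**Lemma 3.** *For a family, or a subfamily, with $N$ indices, one can compute in $O(N\beta(N)\log N)$ time a list of $O(N)$ conflicts that includes all minimal ones.*

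For (R2), consider the slab $[m,m+1]$. Let $a_u$ be the supremum of the lifetime of $(u,m)$, or $m$ if it is empty. Let $b_v$ be the infimum of the lifetime of $(v,m+1)$, or $m+1$ if it is empty. Then (R2) leads from $(u,m)$ to $(v,m+1)$ exactly when $u\preceq v$ and $b_v<a_u$. The opposite direction is symmetric under reversal of time.

**Lemma 4.** *Given a staircase $S$ and a number $b_v$ for each vertex of an $O(P)\times O(Q)$ grid, the following operations take $O(\log P)$ time each, after $O(PQ\log P)$ preprocessing:*

- *add a vertex to $S$, provided that $S$ remains a staircase;*
- *given $u$, find a vertex $v\notin S$ with $u\preceq v$ that minimizes $b_v$, if one exists.*

We prove these lemmas in Sections 2.4 and 2.5.

**Theorem 5.** *Whether $D\le\varepsilon$ can be decided in $O(PQT\,\beta(P)\log P)$ time.*

*Proof.* We check the terminals at integer times, which suffices by convexity. We then compute the smallest closed set $S$ containing the nodes of $V_d$. By Theorem 2, we accept exactly when it avoids the nodes of $V_u$.

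Apply Lemma 3 to all families. This takes $O(PQT\,\beta(P)\log P)$ time and gives $O(PQT)$ implications. For each layer and each slab adjacent to it, build the structure of Lemma 4.

To *insert* a node that is not in $S$, first insert its right and lower neighbours recursively. Then add it to $S$, to the structures of its layer, and to a queue. Every layer thus remains a staircase, which enforces (R1). Start by inserting the nodes of $V_d$.

When $(u,m)$ leaves the queue, insert the targets of its listed conflicts. Then query layer $m+1$ with $u$. As long as the answer $v$ has $b_v<a_u$, insert $(v,m+1)$ and query again. Do the same for layer $m-1$.

Every insertion is forced by a rule, and all rules hold when the queue is empty. Each query either causes an insertion or is the last one for its node and direction. So there are $O(PQT)$ operations, each taking $O(\log P)$ time. ∎

### 2.4 Minimal Conflicts

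*Proof of Lemma 3.* Pad the family with functions $g=0$ and $h=1$ so that $N$ is a power of two. At level $\ell$, divide the indices into consecutive *blocks* of size $2^\ell$. For every block, compute the upper envelope of its functions $g_i$ and the lower envelope of its functions $h_k$. Merging envelopes from the bottom up takes $O(N\beta(N))$ time per level.

For blocks $I<K$ at level $\ell$, the set $I\times K$ contains a conflict exactly when the upper envelope of $I$ exceeds the lower envelope of $K$ somewhere. One scan tests this in $O(2^\ell\beta(N))$ time.

We now go from the top level down and compute a list $C_\ell$ of block pairs $I<K$. The top list is empty. The *candidates* at level $\ell$ are the four pairs of children of each pair in $C_{\ell+1}$, and all pairs of sibling blocks. First discard the candidates without a conflict. Then discard each $(I,K)$ for which a remaining candidate $(I',K')$ has $I<I'$ and $K'<K$. The second step takes linear time, using suffix minima over the first coordinate. The surviving pairs form $C_\ell$.

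Any two pairs in $C_\ell$ are comparable coordinatewise, so $|C_\ell|\le2N/2^\ell$. Hence there are $O(N/2^\ell)$ candidates at level $\ell$, and testing them takes $O(N\beta(N))$ time.

Let $(i,k)$ be a minimal conflict with $i<k$. Its block pair is a candidate at the highest level that separates $i$ from $k$. It is never discarded, because a pair $(I',K')$ as above would contain a conflict with $i<i'<k'<k$. So $(i,k)\in C_0$. We output $C_0$ together with the conflicts $(i,i)$, which we test directly. ∎

### 2.5 Staircase Queries

*Proof of Lemma 4.* Let $H_i$ be the heights of $S$, and build a balanced binary tree on the columns. For a tree node $\nu$, let $\rho(\nu;j,j')$ be the minimum of $b$ over the columns of $\nu$ and the rows $j,\dots,j'$. These values do not depend on $S$. We store the row minima of $\nu$ with a sparse table, so that $\rho$ can be evaluated in constant time. This takes $O(PQ\log P)$ time in total. Every minimum is stored with a vertex that attains it, and empty minima are $\infty$.

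Let $H(\nu)$ be the height of the last column of $\nu$. We maintain the minimum $M(\nu)$ of $b$ over the vertices outside $S$ that lie in the columns of $\nu$ and in rows below $H(\nu)$. For a leaf, $M(\nu)=\infty$. For a node with left child $\nu'$ and right child $\nu''$,
$$M(\nu)=\min\{M(\nu'),\ \rho(\nu';H(\nu'),H(\nu)-1),\ M(\nu'')\}.$$
Adding a vertex to $S$ changes one height, and hence only the values on one path to the root.

For a query $u=(x,y)$, find by binary search the last column $r$ with $H_r\le y$. Later columns contain no relevant vertex. Split the columns $x,\dots,r$ into $O(\log P)$ tree nodes. Each such node $\nu$ has $H(\nu)\le y$, so its contribution is $\min\{M(\nu),\rho(\nu;H(\nu),y)\}$. ∎

### 2.6 Parametric Search

There may be $\Theta(P^2QT)$ values of $\varepsilon$ at which a conflict disappears, so we cannot enumerate them. We sample from them instead. Let $\mathit{time}_{\rm dec}$ denote the bound of Theorem 5.

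The algorithm of Lemma 3 depends on $\varepsilon$ only through tests on constantly many input points. The outcome of each test changes at $O(1)$ computable values of $\varepsilon$. In particular, we can run it infinitesimally below any given value. We also use two known techniques.

- *Parametric sorting* [10]. Suppose each comparison among $N$ items changes its outcome at $O(1)$ computable values of $\varepsilon$. Then $O(\log N)$ decision calls and $O(N\log N)$ further time shrink an interval $(\varepsilon^-,\varepsilon^+]\ni D$ until the sorted order is constant on its interior.
- *Randomized optimization* [7]. Suppose the value of a problem of size $N$ is the maximum over $O(1)$ subproblems of size at most $\lceil2N/3\rceil$. Suppose that in time $\tau(N)$, with $\tau(N)/N$ nondecreasing, one can construct the subproblems and test whether the value exceeds a given number. Then the value can be computed in $O(\tau(N))$ expected time.

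**Theorem 6.** *The distance $D$ can be computed in $O(PQT\,\beta(P)\log P\log(PT))$ expected time, and deterministically in $O(PQT\,\beta(P)\log^3P\log(PT))$ time.*

*Proof.* Let $\varepsilon^-$ be the largest value of $f$ at the terminals. If $D\le\varepsilon^-$, then $D=\varepsilon^-$. Otherwise let $\varepsilon^+=\max f$. We shrink the interval while maintaining $\varepsilon^-<D\le\varepsilon^+$. Once the collection of closed sets is the same for all $\varepsilon\in(\varepsilon^-,\varepsilon^+)$, Theorem 2 gives $D=\varepsilon^+$.

First sort all numbers $a_u$ and $b_v$ parametrically, placing the $a_u$ before the $b_v$ in case of ties. This fixes (R2) on $(\varepsilon^-,\varepsilon^+)$, using $O(\log(PT))$ decision calls.

It remains to fix (R3). In each family, a pair $i\le k$ is a conflict exactly when $\varepsilon$ is smaller than a threshold $w(i,k)\ge0$, which can be computed in constant time. Define
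$$W(i,k)=\max\{w(i',k'):i\le i'\le k'\le k\}.$$
By (R1), using the pairs with $W(i,k)>\varepsilon$ in place of the conflicts gives the same closed sets. Call a pair *active* if $\varepsilon^-<W(i,k)<\varepsilon^+$. We are done when no family has an active pair.

The list of Lemma 3 gives, for every $i$, the least $k$ with $W(i,k)>\varepsilon$. Computing the lists at $\varepsilon^-$ and just below $\varepsilon^+$ therefore gives the active pairs as one range of $k$ for each $i$. So in $O(\mathit{time}_{\rm dec})$ time we can draw an active pair uniformly from all families.

We evaluate $W(i,k)$ for this pair by randomized optimization. Split a set of indices into three nearly equal parts. Its largest threshold is attained within the union of two of the parts, and Lemma 3 tests whether that threshold exceeds a given number. The evaluation thus takes $O(P\beta(P)\log P)$ expected time.

We then call the decision algorithm at $W(i,k)$ and move one endpoint of the interval there. With probability at least $1/2$, this deactivates at least a quarter of the active pairs. So the expected number of iterations is $O(\log(PT))$, which proves the first bound.

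For the second bound we fix (R3) by Megiddo's method [12]. Run Lemma 3 on all families simultaneously, just below the unknown value $D$. Merge lists of envelope breakpoints by simultaneous binary searches. Each level then takes $O(\log P)$ rounds of $O(PQT\beta(P))$ independent tests, so there are $O(\log^2P)$ rounds in all. A binary search over the values at which the tests of a round change resolves that round with $O(\log(PT))$ decision calls. At the end, all lists are constant on $(\varepsilon^-,\varepsilon^+)$. ∎

## 3 Closed Curves

Now let $A$ and $B$ be periodic in their first argument, with periods $P$ and $Q$. A matching is a continuous family of orientation-preserving homeomorphisms between the two circles. We lift it to homeomorphisms $\pi_t:\mathbb R\to\mathbb R$ with $\pi_t(x+P)=\pi_t(x)+Q$. There is no boundary from which to start a search, and the matching may wind around the curves many times as $t$ increases.

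The vertices are now all of $\mathbb Z^2$, and the rules (R1)–(R3) are unchanged. They are invariant under translation by $(P,0)$ and by $(0,Q)$. A staircase is *periodic* if its heights are finite and $H_{i+P}=H_i+Q$. In this section, a *solution* is a closed set all of whose layers are periodic staircases.

**Lemma 7.** *For closed curves, $D\le\varepsilon$ if and only if a solution exists.*

*Proof.* We follow the proof of Theorem 2. For necessity, the witnessing segments can be chosen from finitely many translation classes, so some matching avoids them all.

For sufficiency, only the choice of $\bar L$ in Lemma 1 changes. If no vertex is blocked at time $t$, take any periodic staircase. Otherwise let $\bar L$ be the smallest staircase containing $L_t$. It is invariant under $(P,Q)$, and its blocked vertices are those of $L_t$. It contains all sufficiently low vertical translates of a blocked vertex and no sufficiently high ones, so its heights are finite.

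Choose the polyline periodically. It crosses finitely many edges in each row and column, and the construction of Lemma 1 preserves periodicity. Convex combinations preserve periodicity as well. ∎

Let $\theta$ be the translation by $(0,Q)$. Translates by $\theta$, unions and intersections of two solutions are again solutions. We say that $Z$ is *$c$-close* to $X$ if $\theta^{-c}X\subseteq Z\subseteq\theta^cX$.

A periodic staircase is *normal* if $0\le H_0<Q$. Every periodic staircase has a normal translate under a power of $\theta$. Any two normal staircases are 2-close, because their heights in columns $0,\dots,P-1$ lie in $[0,2Q)$.

If $(i,k)$ is a conflict in a row and $k-i\ge P$, then $(i,k-P)$ is a conflict too. So Lemma 3, applied to two periods of each row and column, lists all minimal conflicts up to translation. We compute these lists once. They allow a fast search whenever a solution is known approximately.

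**Lemma 8.** *Let $c$ be a constant, and let $X$ consist of a periodic staircase in each layer of $[m_1,m_2]$, where $m_1<m_2$. In $O(PQ(m_2-m_1)\log P)$ time one can find a solution for this time range that is $c$-close to $X$, or report that there is none.*

*Proof.* Identify nodes that differ by $(P,Q)$. Starting from $S=\theta^{-c}X$, apply the rules as in Theorem 5, and report failure as soon as a node outside $\theta^cX$ is required.

Initially we queue only the $PQ$ nodes per layer of $\theta^{-c}X\setminus\theta^{-c-1}X$. All lower nodes are downward translates of these, so their consequences follow by (R1). At most $2cPQ$ nodes per layer are inserted later.

For (R2), represent each queued node by a vertex $u$ in columns $0,\dots,P-1$. In each layer, build the structures of Lemma 4 on columns $0,\dots,2P-1$. Use the rows from the lowest height of $\theta^{-c}X$ to $Q$ above the highest height of $\theta^cX$ in these columns. This window has $O(Q)$ rows, and an insertion changes two of its vertices.

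The window suffices. Suppose that $v\notin S$, $u\preceq v$ and $b_v<a_u$. Translate $v$ by $(-P,0)$ while it is to the right of the window, and then by $(0,-Q)$ while it is above the window. Each step preserves all three properties, and the final vertex lies in the window. ∎

We obtain the approximate solutions by divide and conquer on time.

**Lemma 9.** *Let $X$ consist of the same normal staircase in both layers of a slab. If the slab has a solution, then it has one that is 6-close to $X$.*

*Proof.* Take a solution, with heights $H_i$ in layer $m$ and $H'_i$ in layer $m+1$. If no lifetime from one layer meets a lifetime from the other, then no rule joins the layers, and we can make each of them normal separately.

Otherwise, suppose the lifetimes of $(u,m)$ and $(v,m+1)$ meet. Translate $u$ by periods into $[0,P)\times[H_0-Q,H_0)$, and $v$ into $[P,2P)\times[H_0-2Q,H_0-Q)$. Then $(u,m)$ is in the solution and $u\preceq v$, so $(v,m+1)$ is in the solution by (R2). This gives $H'_{2P}>H_0-2Q$, that is, $H'_0>H_0-4Q$. By symmetry, $|H_0-H_0'|<4Q$.

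Translate the solution so that layer $m$ is normal. Layer $m+1$ is then at most four applications of $\theta^{\pm1}$ away from being normal, so both layers are 6-close to $X$. ∎

**Lemma 10.** *Let $X$ and $Y$ be solutions for $[m_1,m]$ and $[m,m_2]$, both normal in layer $m$. If $[m_1,m_2]$ has a solution, then it has one that is 2-close to $X$ on $[m_1,m]$ and 2-close to $Y$ on $[m,m_2]$.*

*Proof.* Take a solution $Z$ that is normal in layer $m$. On $[m_1,m]$ replace it by $(Z\cup\theta^{-2}X)\cap\theta^2X$, and on $[m,m_2]$ by $(Z\cup\theta^{-2}Y)\cap\theta^2Y$. Both are solutions on their ranges, and both agree with $Z$ in layer $m$. Every rule involves only one slab, so together they form a solution. ∎

**Theorem 11.** *For closed curves, whether $D\le\varepsilon$ can be decided in $O(PQT(\beta(P)+\log T)\log P)$ time. Computing $D$ takes a further factor $O(\log(PT))$ in expectation, or $O(\log^2P\log(PT))$ deterministically.*

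*Proof.* Solve a single slab by Lemmas 9 and 8. For a longer range, solve both halves recursively, and reject if either has no solution. Otherwise translate the two solutions so that they are normal in the common layer, and combine them by Lemmas 10 and 8. Each of the $O(1+\log T)$ levels takes $O(PQT\log P)$ time. The conflict lists take $O(PQT\beta(P)\log P)$ time.

The rules depend on $\varepsilon$ only through the order of $O(PQT)$ lifetime endpoints and the conflicts within two periods of each family. The proof of Theorem 6 therefore applies, starting from $\varepsilon^-=0$. ∎

## 4 Hardness

We reduce from a static problem. In this section we do not assume $Q\le P$.

Let $\mathbf u_0,\dots,\mathbf u_p$ and $\mathbf v_1,\dots,\mathbf v_N$ be vectors in $[0,1]^d$. A pair $(i,j)$ is *compatible* if $\mathbf u_i[k]+\mathbf v_j[k]\le1$ for every coordinate $k$. A *coupling* is a path of compatible pairs from $(0,1)$ to $(p,N)$ with steps $(1,0)$, $(0,1)$ and $(1,1)$. We may assume that $(0,1)$ is compatible. A coupling then exists if and only if there are integers $0=c_0\le c_1\le\dots\le c_N=p$ such that
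$$(i,j)\text{ is compatible whenever } c_{j-1}<i\le c_j \text{ or } i=c_j\qquad(1\le j\le N).\tag{$*$}$$
Indeed, given a coupling, let $c_j$ be the last index coupled with $j$. Conversely, the pairs in $(*)$ together with $(0,1)$ form a coupling.

Let $N=qR$, repeating the last vector if necessary. The moving curves will check $(*)$ in $R$ rounds, each handling $q$ vectors of the second sequence. Continuity of the matching carries the value $c_{rq}$ from one round to the next.

Both curves lie in $\mathbb R^1$. The vertices of $A$ are *lane* $i$ at $x=2i$, for $0\le i\le p$, and *post* $i$ at $x=2i-1$, for $1\le i\le p$. The vertices of $B$ are *gate* $j$ at $y=2j$, for $0\le j\le q+1$, and *rail* $j$ at $y=2j+1$, for $0\le j\le q$. By default, lanes and rails have value 0, posts have value 2, and gates have value 1. Each timestamp uses one of the following modifications.

- $\mathrm{Pin}(i)$: all lanes except lane $i$ have value 2.
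- $\mathrm{Keep}(j)$: all rails except rail $j$ have value 1.
- $\mathrm{Shut}$: gates $1,\dots,q$ have value 0.
- $\mathrm{PostTest}(r,k)$: each post $i$ has value $1+\mathbf u_i[k]$, all rails have value $-1$, and gate $j$ has value $1-\mathbf v_{rq+j}[k]$ for $1\le j\le q$.
- $\mathrm{LaneTest}(r,k)$: each lane $i$ has value $\mathbf u_i[k]$, and rail $j$ has value $-\mathbf v_{rq+j}[k]$ for $1\le j\le q$.

The first timestamp is $\mathrm{Pin}(0)$ and the last is $\mathrm{Pin}(p)$. Between them come the rounds $r=0,\dots,R-1$, where round $r$ is
$$\mathrm{Keep}(0),\ \mathrm{Keep}(0),\ \text{the }2d\text{ tests with first parameter }r,\ \mathrm{Keep}(q),\ \mathrm{Keep}(q),\ \mathrm{Shut}.$$
Thus $P=2p$, $Q=2q+2$ and $T=R(2d+5)+1$. Let $\gamma\in(1,2]$ be the smallest sum $\mathbf u_i[k]+\mathbf v_j[k]$ that exceeds 1, or 2 if there is no such sum.

**Lemma 12.** *If $D<\gamma$, then a coupling exists.*

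*Proof.* Take a matching of width less than $\gamma$. Call rail $j$ *present* at every timestamp other than $\mathrm{Keep}(j')$ with $j'\ne j$. Every post exceeds every present rail by at least 2. So the matching crosses a present rail at a point with $|x-2i|<1$ for some $i$, and we say that it crosses *in lane $i$*. If a rail is present at two consecutive timestamps, the gap of 2 persists between them by linearity. The lane of that rail then cannot change.

All rails are present during the tests of round $r$. Let $\lambda_0\le\dots\le\lambda_q$ be their lanes, and let $1\le j\le q$.

If $\lambda_{j-1}<i\le\lambda_j$, the matching crosses post $i$ between rails $j-1$ and $j$. At $\mathrm{PostTest}(r,k)$ we have $B\le1-\mathbf v_{rq+j}[k]$ there, so $\mathbf u_i[k]+\mathbf v_{rq+j}[k]<\gamma$. If $i=\lambda_j$, the matching crosses rail $j$ in lane $i$. At $\mathrm{LaneTest}(r,k)$ we have $A\ge\mathbf u_i[k]$ there, which gives the same inequality. In both cases $(i,rq+j)$ is compatible, by the choice of $\gamma$.

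Rail $q$ stays present from the tests until $\mathrm{Shut}$. At that time $B=0$ between rails $0$ and $q$, so no post is crossed there, and rail $0$ is also crossed in lane $\lambda_q$. Rail $0$ then stays present until the next tests. So $\lambda_0$ in the next round equals $\lambda_q$ in this round.

Finally, $\mathrm{Pin}(0)$ forces $\lambda_0=0$ in the first round, and $\mathrm{Pin}(p)$ forces $\lambda_q=p$ in the last. Setting $c_{rq+j}=\lambda_j$ in round $r$ gives $(*)$. ∎

**Lemma 13.** *If a coupling exists, then $D\le1$.*

*Proof.* Take a sequence satisfying $(*)$. Let $\Gamma_r$ be the monotone path that moves horizontally along gates and vertically along lanes, and crosses each rail $j$ in lane $c_{rq+j}$. Let $\Delta_r$ be the path of this kind that crosses all rails in lane $c_{rq}$.

Start with $\Delta_0$. In round $r$, deform $\Delta_r$ into $\Gamma_r$ between the two copies of $\mathrm{Keep}(0)$. Then deform $\Gamma_r$ into $\Delta_{r+1}$ between the two copies of $\mathrm{Keep}(q)$. At all other times leave the path fixed.

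While the path is fixed, convexity lets us check only its grid vertices at integer times. At a lane and a gate, $f\le1$. At a post and a gate on the path, the same holds, by $(*)$ in a post test and directly at the other timestamps. At a lane and a rail on the path, it holds by $(*)$ in a lane test with $j\ge1$, and directly otherwise.

During a deformation at $\mathrm{Keep}(j)$, we have $B=1$ outside the strip $2j<y<2j+2$, and $0\le A\le2$ everywhere. So $f\le1$ outside the strip. Both paths cross the strip along the same vertical segment. If we parametrize them by $x+y$ and interpolate linearly, all intermediate paths cross the strip along that segment too. ∎

To close the curves, join the two ends of each curve through a new vertex of constant value 10. In Lemma 13, extend all paths diagonally through this pair of vertices. In Lemma 12, the new vertex of $B$ is always matched to a point where $A>8$. By continuity, this point stays next to one fixed copy of the new vertex of $A$. Present rails are crossed where $A<2$, so they are crossed in lanes $0,\dots,p$ of one fixed period. The proof then applies unchanged.

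**Theorem 14.** *From sequences of $p+1$ and $qR$ vectors in $[0,1]^d$ one can construct moving curves in $\mathbb R^1$, both open or both closed, with $P=\Theta(p)$, $Q=\Theta(q)$ and $T=\Theta(dR)$. The construction takes time linear in their size, and $D\le1$ if and only if a coupling exists. If all coordinates are 0 or 1 and no coupling exists, then $D\ge2$.*

*Proof.* This follows from Lemmas 12 and 13. For 0/1 vectors, $\gamma=2$. ∎

Couplings include the decision problem for the discrete Fréchet distance in $(\mathbb R^n,L^\infty)$. Scale the points $\mathbf a_i,\mathbf b_j$ and the threshold $\eta$ so that all numbers have absolute value at most $1/4$. Then use the $2n$ coordinates $\frac12-\eta\pm\mathbf a_i[k]$ and $\frac12\mp\mathbf b_j[k]$.

Couplings also include Orthogonal Vectors, which asks whether sets $U,V\subseteq\{0,1\}^d$ contain an orthogonal pair $(\mathbf u,\mathbf v)\in U\times V$. We use a version of Bringmann's OR gadget [5]. The first sequence consists of the triple $(0,1,\mathbf 0),(1,1,\mathbf u),(1,0,\mathbf 0)$ for each $\mathbf u\in U$. The second sequence is
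$$\mathbf 0,\quad(1,0,\mathbf 0),\quad(0,0,\mathbf v)\text{ for each }\mathbf v\in V,\quad(0,1,\mathbf 0),\quad\mathbf 0.$$
Here compatibility means orthogonality. A coupling meets the second vector of this sequence at the start of a triple, and the penultimate vector at the end of a triple. In between, it must couple some $(1,1,\mathbf u)$ with some $(0,0,\mathbf v)$. Conversely, an orthogonal pair gives a coupling that switches from the start to the end of the triple of $\mathbf u$ at $\mathbf v$.

**Corollary 15.** *Fix $e_1,e_2,e_3,\delta>0$. Suppose an algorithm distinguishes $D\le1$ from $D\ge2$ in $O((PQT)^{1-\delta})$ time for moving curves in $\mathbb R^1$ with $P=\Theta(M^{e_1})$, $Q=\Theta(M^{e_2})$ and $T=\Theta(M^{e_3})$. The curves may be taken open or closed. Then, for some $\delta'>0$:*

- *Orthogonal Vectors on two sets of $N$ vectors can be solved in $N^{2-\delta'}\mathrm{poly}(d)$ time;*
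- *CNF-SAT with $n$ variables and $m$ clauses can be solved in $2^{(1-\delta'/2)n}\mathrm{poly}(m)$ time.*

*Proof.* Choose $M$ with $\max\{M^{e_1},M^{e_2+e_3}\}=N$. If $d>M^{e_3/2}$, then $d$ exceeds a fixed power of $N$, and brute force meets the bound.

Otherwise split $U$ into groups of about $M^{e_1}$ vectors, and $V$ into groups of about $M^{e_2+e_3}/d$ vectors. Apply Theorem 14 to each pair of groups, with $q=\Theta(M^{e_2})$ and $R=\Theta(M^{e_3}/d)$. With $e=e_1+e_2+e_3$, there are $O(N^2d/M^e)$ instances. Each is built and solved in $O(M^{e-e_1}+M^{e-e_2}+M^{(1-\delta)e})$ time. This proves the first claim.

The second follows from Williams' reduction [15] of CNF-SAT to Orthogonal Vectors with $N=O(2^{n/2})$ and $d=m$. ∎

## 5 Conclusion

The synchronous dynamic Fréchet distance can be computed in time nearly linear in the number $PQT$ of freespace cells, for open and for closed curves. Unless Orthogonal Vectors has a strongly subquadratic algorithm, this is optimal up to subpolynomial factors for every polynomial relation between the three parameters.

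Our lower bound says nothing about the remaining logarithmic factors. In particular, we do not know whether the decision problem can be solved in $O(PQT)$ time, or whether the term $\log T$ for closed curves is needed. The question from [6] of whether the asynchronous dynamic variant lies in NP is not addressed here.
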